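# Exact spiral ground states and the SO(3) nonlinear σ model of a metallic helimagnet at zero temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Classical spins coupled to a two-dimensional Fermi sea are studied at zero temperature and arbitrary Kondo coupling. For a regular Fermi surface without nesting, the static gradient expansion around a spiral is proved, with an error bound valid for all configurations of small strain. Its continuum limit is the O(3)⊗O(2) nonlinear σ model, and the θ terms previously reported for this model vanish. For strong frustrated exchange we also decide whether the spiral is the ground state among all configurations, vortices and domain walls included. The answer depends on the sign of a difference Δ of Lindhard functions that the σ model does not contain. For Δ > 0 the ground states are exactly the spirals with a doping-dependent pitch. For Δ < 0 no planar spiral is a ground state. Both cases occur.

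## I. Introduction

Local moments coexist with mobile carriers in doped Mott insulators and in many intermetallic compounds, and they often order in an incommensurate spiral. A spiral breaks spin rotation symmetry completely. Its long-wavelength properties are therefore usually discussed in terms of an SO(3) nonlinear σ model, first derived for frustrated insulators [2].

Klee and Muramatsu [1] obtained this model for a doped system by a gradient expansion of the fermion determinant of the spin-fermion model. They expressed its couplings through fermionic susceptibilities, fixed the pitch by requiring the term linear in gradients to vanish, and reported two θ terms. More recently, Bonetti and Metzner computed the stiffnesses and Landau damping of metallic spirals in the random phase approximation [3]. They also derived the σ model from the response to an SU(2) gauge field [4], using a rotating frame of the kind introduced by Schulz [5].

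These derivations leave two questions open. The first is whether the expansion is valid in a metal. A texture of wavelength $1/\varepsilon$ perturbs the fermions by an amount of order $\varepsilon$, and the energy denominators at the Fermi surface are of order $\varepsilon$ too. Higher orders are small only through cancellations, which are known order by order [6]. Frank, Lewin, Lieb and Seiringer [7] bounded the energy of a perturbed continuum Fermi sea, and justified second-order perturbation theory for a fixed potential multiplied by a vanishing constant. That limit does not cover a potential whose wavelength grows as its amplitude shrinks. For recent work on the related kinetic-energy functional of the continuum gas, see Ref. [8].

The second question is whether the spiral is the ground state. For spins alone there are exact results [9] and rigorous continuum limits [10]. With a Fermi sea, spirals have been supported by comparing classes of trial states [11]. Ozawa *et al.* [12] found, by perturbation theory and numerics, that at weak Kondo coupling the spiral can be unstable to an out-of-plane modulation at a symmetry-related wave vector. We know of no published proof that an incommensurate spiral is the ground state of spins coupled to a two-dimensional Fermi sea.

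Here we address both questions. We first show that second-order perturbation theory for the Fermi sea is accurate uniformly over all wavelengths. This turns the static part of the result of Ref. [1] into a theorem, for the model considered there and for any finite-range exchange (Theorem 1). For strong frustrated exchange we then compare the spiral with every other configuration. Apart from the borderline case Δ = 0, the mode of Ref. [12] turns out to be the only obstruction (Theorem 2). Terms with time derivatives are not derived. In a metal they are nonlocal already at leading order [3].

## II. Microscopic model and ensemble description

We consider unit vectors $\mathbf S_x$ on $\mathbb Z^2$ and fermions with finitely many orbitals per cell. The one-particle Hamiltonian is

$$H(\mathbf S)=h-\mu+\sum_x K_x\otimes \mathbf S_x\cdot\boldsymbol\sigma .\tag{1}$$

The hopping $h$ is translation invariant, and $K_x$ is the translate of $K_0$. Both are real symmetric and of finite range. In Ref. [1], $K_x$ acts on the four oxygen orbitals around $x$. For the Kondo lattice, $K_x=g|x\rangle\langle x|$. The spins also interact through a finite-range exchange $J_r=J_{-r}$, with $J(q)=\sum_rJ_r\cos q\cdot r$.

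We work in infinite volume with *ensembles*, that is, translation-invariant probability distributions of configurations. Averages are written $\langle\cdot\rangle$. Periodic configurations and spirals are included by averaging over translates or phases. A stationary field $v$ has a structure factor $d\sigma_v(q)$ of total weight $\langle|v|^2\rangle$.

An operator $Z$ is *covariant* if its blocks $Z(x,y)$ translate along with the configuration. On such operators $\tau(Z)=\langle\operatorname{tr}Z(0,0)\rangle$ is a trace [13], and the norms $\|Z\|_p=\tau(|Z|^p)^{1/p}$ obey Hölder's inequality. The energy per site is

$$\mathcal E(\mathbf S)=\sum_rJ_r\langle\mathbf S_0\cdot\mathbf S_r\rangle+\Omega(H(\mathbf S)),\qquad \Omega(H)=\tau f(H),\quad f(E)=\min(E,0).\tag{2}$$

A ground state is an ensemble that minimizes $\mathcal E$. Since $\Omega(H)$ is the minimum of $\tau(H\gamma)$ over covariant $0\le\gamma\le1$, we have $|\Omega(H)-\Omega(H')|\le\|H-H'\|_1$.

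We also use the norms

$$|Z|_2=\sum_r\langle\|Z(0,r)\|^2\rangle^{1/2},\qquad |Z|_\infty=\sum_r\operatorname{ess\,sup}\|Z(0,r)\| .$$

They dominate $\|Z\|_2$ and $\|Z\|_\infty$ up to constants. The norm $|\cdot|_2$ of a product is at most $|\cdot|_2$ of one factor times $|\cdot|_\infty$ of the others.

A sum over eigenstates $\sum_{ab}G(E_a,E_b)Z_{ab}Z'_{ba}$ stands for the integral of $G$ against the finite measure that assigns $\tau(g(H)Zg'(H')Z')$ to $G=g(E_a)g'(E_b)$. Here $H$ and $H'$ are the operators to which the labels $a$ and $b$ refer. Divided differences are written $g[E,E']$, and $\int_k=\int d^2k/(2\pi)^2$.

## III. Order parameter for the spiral

Let $\mathrm{Rot}(\mathbf a)$ be the rotation by the angle $|\mathbf a|$ about $\mathbf a$. Given a wave vector $Q$ and frames $F_x\in\mathrm{SO}(3)$, we write

$$F_x^{-1}F_{x+\hat\alpha}=\mathrm{Rot}(Q_\alpha\mathbf e_3)\,\mathrm{Rot}(\mathbf a_{x\alpha}),\qquad F_x^{-1}\mathbf S_x=\mathbf s_x=\big(\sqrt{1-u_x^2-z_x^2},\,u_x,\,z_x\big),\tag{3}$$

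where $\alpha=1,2$. We call $\xi_x=(\mathbf a_{x1},\mathbf a_{x2},u_x,z_x)$ the *strain*. It vanishes for a perfect spiral. Small strain places no restriction on the rotation accumulated between distant sites.

For any small stationary field $\xi$, whether or not it comes from frames, define the links $W_{x,x+\hat\alpha}=e^{-iQ_\alpha\sigma_3/2}e^{-i\mathbf a_{x\alpha}\cdot\boldsymbol\sigma/2}$. Extend them to other pairs by products along fixed lattice paths, with $W_{yx}=W_{xy}^\dagger$, and set

$$H[\xi](y,y')=(h-\mu)(y,y')\,W_{yy'}+\sum_xK_x(y,y')\,W_{yx}\,(\mathbf s_x\cdot\boldsymbol\sigma)\,W_{xy'} .\tag{4}$$

Let $\mathcal E[\xi]$ be $\Omega(H[\xi])$ plus the exchange energy, written with the corresponding SO(3) links.

Suppose $\xi$ comes from frames and is small everywhere. The product of the $W$ around a plaquette is then $\pm1$ and close to $1$, hence equal to $1$. The frames lift to $U_x\in\mathrm{SU}(2)$ with $U_x^\dagger U_y=W_{xy}$, and $\mathcal E(\mathbf S)=\mathcal E[\xi]$.

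The operator $H_0=H[0]$ is translation invariant, with bands $E_n(k)$. The energy of the spiral is

$$e(Q)=J(Q)+\omega(Q),\qquad \omega(Q)=\int_k\sum_nf(E_n(k)).$$

Three exact properties of $\mathcal E[\xi]$ will be needed.

* A constant $a^3_\alpha$ shifts $Q_\alpha$.
* A constant $u$ is a global rotation.
* $\mathcal E[\xi]$ is invariant under the *mirror* $(a^1,a^2,z)\to-(a^1,a^2,z)$, which is implemented by complex conjugation followed by $\sigma_1$.

Our only assumption on the fermions is the following.

**(F)** Wherever $H_0(k)$ has the eigenvalue zero, this eigenvalue is simple and has nonzero gradient. No translation $q\ne0$ (mod $2\pi$) carries an arc of the Fermi surface into the Fermi surface.

Hot spots and $2k_F$ tangencies are allowed. For some $\eta_0>0$, each $H_0(k)$ has at most one eigenvalue in $[-3\eta_0,3\eta_0]$. We call it $E(k)$ and its projector $\mathsf P(k)$. The Appendix shows that for some $\kappa\in(0,1]$, and for $|\nu|\le\eta_0$ and $\eta\le2\eta_0$,

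$$\int_k\sum_n 1(|E_n(k)-\nu|\le t)\le Ct,\tag{5}$$

$$I(q,\eta):=\int_k\frac{1(|E(k)-\nu|\le\eta)\,1(|E(k+q)-\nu|\le\eta)}{|E(k)-\nu|+|E(k+q)-\nu|}\le C\Big(\frac{\eta}{|q|}\Big)^{\kappa},\tag{6}$$

$$\int_k\sum_{nn'}\frac{1(E_n(k)<\nu<E_{n'}(k+q))}{E_{n'}(k+q)-E_n(k)}\le C.\tag{7}$$

These bounds, and all constants below, are uniform for $Q$ in a small neighbourhood.

## IV. Gradient expansion for the doped system

Let $H=H_0+V$, where $V$ is covariant, Hermitian, of fixed finite range, and $|V|_\infty\le\delta$. Let $P$ and $P_0$ be the projectors on the negative spectra of $H$ and $H_0$. We put $\delta P=P-P_0$ and

$$\mathcal R(V)=\Omega(H)-\Omega(H_0)-\tau(P_0V)=\tau(H\,\delta P)\le0 .$$

### A. A bound on the response of the Fermi sea

This subsection adapts the method of Refs. [7,14] to our setting. In the eigenbasis of $H_0$, put $[Z]^2=\sum_{ab}|Z_{ab}|^2/(|E_a|+|E_b|)$. We shall show that

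$$|\tau(Z\,\delta P)|\le C|V|_2\,[Z],\qquad |\tau(Z\,\delta P)|\le C|V|_2\,|Z|_2,\qquad|\mathcal R(V)|\le C|V|_2^2 .\tag{8}$$

Any $Z$ is a sum of terms, each the product of a scalar stationary field $v$, a matrix unit and a shift. Such a term transfers momentum $q$ with weight $d\sigma_v(q)$. For a weight $G\ge0$ depending on the two Bloch states, the triangle inequality therefore gives

$$\sum_{ab}G\,|Z_{ab}|^2\le C|Z|_2^2\,\sup_q\int_k\sum_{nn'}G(n,k;n',k+q).\tag{9}$$

Let $\pm$ refer to the positive and negative spectrum of $H_0$. Since $\delta P^2=\delta P^{++}-\delta P^{--}$,

$$\mathcal D:=\tau(H_0\,\delta P)=\tau(|H_0|\,\delta P^2)=\tfrac12\sum_{ab}(|E_a|+|E_b|)\,|\delta P_{ab}|^2 .$$

The Schwarz inequality yields $|\tau(Z\,\delta P)|\le(2\mathcal D)^{1/2}[Z]$. For the off-diagonal blocks, Eqs. (7) and (9) give $[Z^{\pm\mp}]\le C|Z|_2$.

For the diagonal blocks take $B=\pm\delta P^{\pm\pm}$, so that $0\le B\le1$, and let $\rho_x=\operatorname{tr}B(x,x)$. Put $P_t=1(|H_0|>t)$. The triangle inequality and Eq. (5) give $\operatorname{tr}(P_tBP_t)(0,0)\ge(\sqrt{\rho_0}-\sqrt{Ct})_+^2$. Hence

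$$\mathcal D\ge\tau(|H_0|B)=\int_0^\infty\tau(P_tBP_t)\,dt\ge c\langle\rho_0^2\rangle .$$

As $\|B(x,y)\|\le\sqrt{\rho_x\rho_y}$, we get $|\tau(ZB)|\le C|Z|_2\mathcal D^{1/2}$.

Altogether $|\tau(Z\,\delta P)|\le C|Z|_2\mathcal D^{1/2}$. Now $\mathcal R\le0$ implies $\mathcal D\le-\tau(V\delta P)$, so $\mathcal D\le C|V|_2^2$. This proves Eq. (8). The same bounds hold if the Fermi level is moved to $\nu$, with $|\nu|\le\eta_0$.

### B. Second-order expansion of the fermion energy

Let $f_T$ be the convolution of $f$ with a smooth even probability density supported in $[-T,T]$. Let $\mathcal R_T(V)=\tau f_T(H)-\tau f_T(H_0)-\tau(f_T'(H_0)V)$. Since $f_T$ is smooth, Taylor's formula gives

$$\mathcal R_T(V)=\Omega_{2,T}(V)+O(C_T\delta\,|V|_2^2),\qquad \Omega_{2,T}(V)=\tfrac12\sum_{ab}f_T'[E_a,E_b]\,|V_{ab}|^2,\tag{10}$$

in the eigenbasis of $H_0$. The constant $C_T$ diverges as $T\to0$. The central step is the estimate

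$$|\mathcal R(V)-\mathcal R_T(V)|\le\big\{C\eta^{\kappa/2}+C_\eta(\delta+T^{1/2})\big\}\,|V|_2^2,\qquad 2T<\eta\le\eta_0/2 .\tag{11}$$

We derive it from an exact identity which expresses that $\tau$ is invariant under shifts of momentum. The identity is related to the commutator sum rules of Harrell and Stubbe [15].

**The identity.** Put $\psi=f-f_T$. Let $\Psi$ be the difference between $f^2/2$ and its convolution, so that $\Psi'=\psi$. The function $\psi$ vanishes outside $[-T,T]$, and $|\psi|\le T$, $|\psi'|\le1$, $|\Psi|\le T^2$.

The derivation $\partial_\alpha Z(x,y)=-i(x-y)_\alpha Z(x,y)$ extends $\partial/\partial k_\alpha$ to covariant operators. Choose a smooth anti-Hermitian $\mathcal A_\alpha(k)$ equal to $[\partial_\alpha\mathsf P,\mathsf P]$ where $|E(k)|\le2\eta_0$. Define $\nabla_\alpha=\partial_\alpha-[\mathcal A_\alpha,\,\cdot\,]$ and $v_\alpha=\nabla_\alpha H$. Then $\tau(\nabla_\alpha Z)=0$. Where $|E(k)|\le2\eta_0$ we have $\nabla_\alpha\mathsf P=0$, and hence $(\nabla_\alpha H_0)\mathsf P=\mathsf P\,\nabla_\alpha H_0=(\partial_\alpha E)\mathsf P$.

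We use two smooth cutoffs with values in $[0,1]$. The first, $\chi_0$, equals 1 on $[-\eta_0,\eta_0]$ and is supported in $[-2\eta_0,2\eta_0]$. The second, $\chi$, equals 1 on $[-\eta/2,\eta/2]$ and is supported in $[-\eta,\eta]$. Set

$$y_\alpha=\chi_0(E)\,\frac{\partial_\alpha E}{|\partial E|^2}\,\mathsf P,\qquad\tilde y_\alpha=\chi(H)\,y_\alpha\,\chi(H).$$

Summing over $\alpha$, and using the eigenbasis of $H$,

$$0=\tau\big(\nabla_\alpha(\tilde y_\alpha\Psi(H))\big)=\tau\big((\nabla_\alpha\tilde y_\alpha)\Psi(H)\big)+\sum_{ab}\Psi[E_a,E_b]\,(\tilde y_\alpha)_{ab}(v_\alpha)_{ba}.$$

This holds for smooth $\Psi$ and extends to ours by $C^1$ approximation. Write $\Psi[E,E']=\frac12(\psi(E)+\psi(E'))+\Lambda(E,E')$. Since $\chi^2\psi=\psi$, we obtain

$$\tau\psi(H)=-\tau(B\,\Psi(H))-\tau(Z\,\psi(H))-X,\tag{12}$$

$$B=\nabla_\alpha\tilde y_\alpha,\qquad Z=\tfrac12\{\tilde y_\alpha,v_\alpha\}-\chi(H)^2,\qquad X=\sum_{ab}\Lambda(E_a,E_b)\,\chi_a\chi_b\,(y_\alpha)_{ab}(v_\alpha)_{ba},$$

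with $\chi_a=\chi(E_a)$. At $V=0$ the operator $Z$ vanishes, and $B$ reduces to a multiple $B_0$ of $\mathsf P(k)$, which commutes with $H_0$.

**The first two terms.** The Fourier representation of $\chi$, Duhamel's formula and Hölder's inequality give $B=B_0+B_1+B_2$ and $Z=Z_1+Z_2$. Here $B_1$ and $Z_1$ are linear in $V$, and

$$\|B-B_0\|_2+\|Z\|_2\le C_\eta|V|_2,\qquad\|B_2\|_1+\|Z_2\|_1\le C_\eta|V|_2^2 .$$

Now let $a$ refer to $H_0$ and $b$ to $H$, so that $V_{ab}=(E_b-E_a)\langle a|b\rangle$. For every $E$ we have $|\psi[E_a,E]|\le\varrho(E_a):=\min(1,2T/|E_a|)$. It follows that

$$|\Psi(E_b)-\Psi(E_a)-\psi(E_a)(E_b-E_a)|\le\varrho(E_a)(E_b-E_a)^2 .$$

With Eqs. (5) and (9), and because $B_0$ commutes with $H_0$,

$$\|\psi(H)-\psi(H_0)\|_2^2\le\tau(V\varrho(H_0)^2V)\le CT|V|_2^2,$$

$$\big|\tau\big(B_0\{\Psi(H)-\Psi(H_0)-\psi(H_0)V\}\big)\big|\le C_\eta\,\tau(V\varrho(H_0)V)\le C_\eta T^{1/2}|V|_2^2 .$$

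Likewise $\|\Psi(H)-\Psi(H_0)\|_2\le T\|V\|_2$. We insert these bounds into

$$\tau(B\Psi(H))=\tau(B_0\Psi(H))+\tau\big((B-B_0)(\Psi(H)-\Psi(H_0))\big)+\tau\big((B_1+B_2)\Psi(H_0)\big),$$

$$\tau(Z\psi(H))=\tau\big(Z(\psi(H)-\psi(H_0))\big)+\tau\big((Z_1+Z_2)\psi(H_0)\big).$$

Both quantities are thus affine in $V$, up to an error $C_\eta T^{1/2}|V|_2^2$.

**The last term.** The kernel $\Lambda$ is the error of the trapezoidal rule. For the function $\frac12f(E-\nu)^2$, this error vanishes unless $\nu$ lies between $E$ and $E'$. In that case it equals $|E-\nu||E'-\nu|/(2|E-E'|)$, which is at most $|E-E'|/8$. Our $\Lambda$ is a difference of averages of such kernels with $|\nu|\le T$. By the Schwarz inequality,

$$|X|\le C\sup_{|\nu|\le T}\sum_\alpha N(y_\alpha)N(v_\alpha),\qquad N(G)^2=\sum_{E_a<\nu\le E_b}(E_b-E_a)\,\chi_a\chi_b\,|G_{ab}|^2 .$$

Consider first $G=g(k)\mathsf P(k)$, with $g$ smooth, real and independent of $\eta$. Let $P$ and $\delta P$ now refer to the Fermi level $\nu$. Since $G$ commutes with $H_0$ and $P_0$,

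$$2N(G)^2=\tau\big([P,G]\,\chi(H)[H,G]\chi(H)\big)=\tau\big(\delta P\,[G,\chi(H)[V,G]\chi(H)]\big).\tag{13}$$

The blocks of $e^{itH}$ are bounded by 1, and they decay exponentially beyond a distance $C|t|$. Hence $|e^{itH}|_\infty\le C(1+t^2)$, and Duhamel's formula gives $|\chi(H)-\chi(H_0)|_\infty\le C_\eta\delta$. By the second bound in Eq. (8), replacing $\chi(H)$ by $\chi(H_0)$ in Eq. (13) costs at most $C_\eta\delta|V|_2^2$.

After this replacement the double commutator has the momentum-space kernel

$$-(g(k)-g(k'))^2\,\chi(E(k))\chi(E(k'))\;\mathsf P(k)V_{kk'}\mathsf P(k').$$

The first factor is $O(|k-k'|^2)$, which suppresses the singular small-momentum region. By Eqs. (6) and (9), the norm $[\,\cdot\,]^2$ of this operator is at most

$$C|V|_2^2\,\sup_q|q|^4I(q,2\eta)\le C\eta^\kappa|V|_2^2 .$$

The first bound in Eq. (8) now gives

$$N(G)^2\le(C\eta^{\kappa/2}+C_\eta\delta)\,|V|_2^2 .\tag{14}$$

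This covers $y_\alpha$. For $v_\alpha$ take $G=\chi_0(E)(\partial_\alpha E)\mathsf P$, and write $v_\alpha-G=\nabla_\alpha V+(\nabla_\alpha H_0-G)$. The last bracket annihilates the subspace $|H_0|\le\eta_0$. The relation $V_{ab}=(E_b-E_a)\langle a|b\rangle$ gives

$$\|1(|H_0|>\eta_0)\,1(|H|\le\eta)\|_2\le2\|V\|_2/\eta_0 .$$

Thus $N(v_\alpha-G)^2\le2\eta\,\|(v_\alpha-G)1(|H|\le\eta)\|_2^2\le C\eta|V|_2^2$. As $N$ is a seminorm, Eq. (14) holds for $v_\alpha$ too, and $|X|$ obeys the same bound.

**Result.** Equation (12) now shows that $\tau\psi(H)$ is affine in $V$, up to the right side of Eq. (11). Replace $V$ by $sV$ and let $s\to0$. Since $\mathcal R$ and $\mathcal R_T$ are $O(s^2)$, the affine part must be $\tau\psi(H_0)+\tau((P_0-f_T'(H_0))V)$. This proves Eq. (11).

Applying Eqs. (10) and (11) to $sV$ with $s\to0$ shows that $\Omega_{2,T}$ is Cauchy as $T\to0$, uniformly on $|V|_2\le1$. Call the limit $\Omega_2$. Choosing $\eta$, $T$ and $\delta$ small, in this order, we arrive at

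$$\Omega(H_0+V)=\Omega(H_0)+\tau(P_0V)+\Omega_2(V)+o(1)\,|V|_2^2 .\tag{15}$$

Here $o(1)\to0$ as $\delta\to0$, uniformly over all ensembles. Nothing has been assumed about the wavelengths contained in $V$.

### C. Continuum limit

We apply Eq. (15) to $V=H[\xi]-H_0$, and expand $V$ and the exchange energy to second order in $\xi$. The linear terms are fixed by the three properties listed in Sec. III. For $|\xi_x|\le\delta$ this gives

$$\mathcal E[\xi]=e(Q)+\partial_\alpha e(Q)\,\langle a^3_\alpha\rangle+\tfrac12\langle\xi\cdot\mathcal K\xi\rangle+o(1)\langle|\xi|^2\rangle .\tag{16}$$

The Fourier multiplier $\mathcal K(q)$ is continuous in $q$ and $Q$. Indeed it is so for $T>0$, and the convergence as $T\to0$ is uniform, as one sees by taking plane waves for $\xi$. By the mirror symmetry, $\mathcal K$ does not couple $(a^1,a^2,z)$ to $(a^3,u)$.

The $zz$ element is $\frac12\mathcal K_{zz}(q)=\mathcal J(q)-\text{const}$, where

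$$\mathcal J(q)=J(q)+\tfrac12\Pi(q),\qquad\Pi(q)=\lim_{T\to0}\int_k\sum_{nn'}f_T'[E_n(k),E_{n'}(k+q)]\;|\langle n',k+q|\Gamma|n,k\rangle|^2 .\tag{17}$$

The vertex $\Gamma$ is the Fourier transform of $K_0(y,y')W_{y0}\sigma_3W_{0y'}$ at $\xi=0$. It equals $g\sigma_3$ for the Kondo lattice. A global tilt of the spiral produces $z$ at wave vectors $\pm Q$ and costs no energy. Therefore

$$\tfrac12\mathcal K_{zz}(q)=\mathcal J(q)-\mathcal J(Q).\tag{18}$$

Now let $R=(\mathbf n_1\,\mathbf n_2\,\mathbf n_3)$ be a smooth map from the unit torus to SO(3), and define $\mathbf A_\alpha$ by $R^{-1}\partial_\alpha R=\mathbf A_\alpha\times$. Consider the texture

$$\mathbf S_x=R(y+\varepsilon x)\,(\cos\varphi_x,\sin\varphi_x,0),\qquad\varphi_x=\varphi+Q\cdot x,\tag{19}$$

with $y$ and $\varphi$ uniformly distributed. In the frames $F_x=R(y+\varepsilon x)\mathrm{Rot}(\varphi_x\mathbf e_3)$ we have $u=z=0$ and, with no sum on $\alpha$,

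$$\mathbf a_{x\alpha}=\mathrm{Rot}(-\varphi_{x+\hat\alpha}\mathbf e_3)\big[\varepsilon\mathbf A_\alpha+\tfrac12\varepsilon^2\partial_\alpha\mathbf A_\alpha+O(\varepsilon^3)\big].$$

As $\varepsilon\to0$, the spectrum of $a^3$ concentrates at $0$, and that of $a^1\pm ia^2$ at $\mp Q$. The average over $\varphi$ removes all products that depend on $\varphi$. By continuity of $\mathcal K$, the quadratic term tends to $\varepsilon^2/2$ times the integral of

$$\rho_\parallel^{\alpha\beta}A^3_\alpha A^3_\beta+M^{\alpha\beta}(A^1_\alpha+iA^2_\alpha)(A^1_\beta-iA^2_\beta),$$

with $M$ Hermitian. The real part $\rho_\perp$ of $M$ multiplies $\partial_\alpha\mathbf n_3\cdot\partial_\beta\mathbf n_3$. The imaginary part multiplies

$$A^1_\alpha A^2_\beta-A^2_\alpha A^1_\beta=\mathbf n_3\cdot(\partial_\alpha\mathbf n_3\times\partial_\beta\mathbf n_3)=\partial_\beta A^3_\alpha-\partial_\alpha A^3_\beta,\tag{20}$$

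whose integral vanishes.

A constant $a^3$ shows that $\rho_\parallel$ is the Hessian of $e$. To find $\rho_\perp$, rotate the spins of the spiral by $\mathrm{Rot}(t\mathbf b_x)$, where $\mathbf b_x=(\cos p\cdot x,\sin p\cdot x,0)$ has a random phase. We evaluate the coefficient of $t^2/2$ in Eq. (16) in two ways.

* In the rotated frames, $\langle a^3_\alpha\rangle=-\frac12t^2\sin p_\alpha+O(t^3)$. The coefficient is $-p_\alpha\partial_\alpha e+\rho_\perp^{\alpha\beta}p_\alpha p_\beta+o(p^2)$.
* In the unrotated frames, $z$ is a wave of amplitude $t$ and wave vector $Q-p$, while $u=O(t^2)$. The coefficient is $\mathcal J(Q-p)-\mathcal J(Q)$.

Hence $\mathcal J$ has a second-order Taylor expansion at $Q$, with gradient $\partial e$ and Hessian $2\rho_\perp$. We have proved the following.

**Theorem 1.** *Assume (F). For any Kondo coupling and any finite-range exchange, Eq. (16) gives the energy of every ensemble of small strain. For the textures (19),*

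$$\mathcal E=e(Q)+\varepsilon\,\partial_\alpha e\int A^3_\alpha+\frac{\varepsilon^2}{2}\int\Big[\rho_\parallel^{\alpha\beta}A^3_\alpha A^3_\beta+\rho_\perp^{\alpha\beta}\,\partial_\alpha\mathbf n_3\cdot\partial_\beta\mathbf n_3\Big]+o(\varepsilon^2),\tag{21}$$

*with $\rho_\parallel^{\alpha\beta}=\partial_\alpha\partial_\beta e(Q)$ and $\rho_\perp^{\alpha\beta}=\frac12\partial_\alpha\partial_\beta\mathcal J(q)|_{q=Q}$.*

## V. Stability against arbitrary spin configurations

We now drop the restriction to small strain. We write $J(q)=J_H\,j(q)$, with $J_H$ large and all other parameters fixed, and assume:

**(H)** The global minima of $j$ are $M$ pairs $\pm Q_l^0$, all nondegenerate. Point symmetries of the model permute the pairs transitively. For two of these $2M$ vectors with $q'\neq-q$ (equality $q'=q$ is allowed), the sum $q+q'$ is nonzero, and different unordered pairs have different sums modulo $2\pi$. Condition (F) holds at each $Q_l^0$.

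With $\Pi$ computed in the spiral $Q^0_1$, define

$$\Delta=\min_{l\ne1}\Pi(Q_l^0)-\Pi(Q_1^0),\tag{22}$$

and put $\Delta=+\infty$ if $M=1$. Constants in this section do not depend on $J_H$.

The function $\omega$ is continuous, and it is smooth near $\pm Q^0_l$. For large $J_H$, the global minima of $e$ are therefore $M$ symmetry-related pairs $\pm Q_l$, with

$$Q_l=Q_l^0-J_H^{-1}(\partial^2j)^{-1}\partial\omega(Q_l^0)+O(J_H^{-2}).\tag{23}$$

Write $e_*=e(Q_l)$ and $\omega_*=\omega(Q_l)$. We measure the distance of an ensemble from the spirals by

$$D=\int\operatorname{dist}(q,\{\pm Q_l\})^2\,d\sigma_{\mathbf S}(q).$$

Choose an even real trigonometric polynomial $\lambda(q)=\sum_r\lambda_r\cos q\cdot r$, of bounded degree and coefficients, with the same value and gradient as $\omega$ at every $\pm Q_l$. Then $J+\lambda$ is stationary at these points, with value $e_*$. For large $J_H$ it exceeds $e_*$ by at least $cJ_H\operatorname{dist}^2$ everywhere. Consequently

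$$\mathcal E(\mathbf S)-e_*\ge cJ_HD+\tilde{\mathcal E}(\mathbf S),\qquad\tilde{\mathcal E}(\mathbf S)=\Omega(H(\mathbf S))-\sum_r\lambda_r\langle\mathbf S_0\cdot\mathbf S_r\rangle .\tag{24}$$

We shall show that $\tilde{\mathcal E}\ge-CD$ for every ensemble if $\Delta>0$.

### A. Construction of the order parameter from the spins

Let $\mathbf m_l(x)\in\mathbb C^3$ be obtained from $\mathbf S$ by a finite-range filter whose symbol is 1 at $Q_l$ and 0 at the other $2M-1$ minima. The fields

$$\mathbf S_x-\sum_l2\operatorname{Re}\mathbf m_l(x),\qquad\mathbf m_l(x+\hat\alpha)-e^{iQ_{l\alpha}}\mathbf m_l(x)$$

are filters of $\mathbf S$ whose symbols vanish at all the minima. Let $d_x$ be the sum of their norms over a fixed, sufficiently large box around $x$. Then $\langle d^2\rangle\le CD$. On that box,

$$\mathbf S_{x+r}=\sum_l2\operatorname{Re}\big(\mathbf m_l(x)e^{iQ_l\cdot r}\big)+O(d_x).$$

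Insert this into $|\mathbf S|^2=1$. Exponentials with distinct frequencies are linearly independent on the box, so (H) gives

$$\mathbf m_l\cdot\mathbf m_{l'}=O(d),\qquad\mathbf m_l\cdot\overline{\mathbf m}_{l'}=O(d)\quad(l\ne l'),\qquad2\sum_l|\mathbf m_l|^2=1+O(d),\tag{25}$$

where the first relation includes $l=l'$.

Call $x$ *good* if $d_x\le\delta$, with $\delta$ small, and *bad* otherwise. The *type* of a good site is the index $l$ of its largest $|\mathbf m_l|$. By Eq. (25), $\operatorname{Re}\mathbf m_l$ and $-\operatorname{Im}\mathbf m_l$ are orthogonal and of equal length up to $O(d)$. Orthonormalize them and complete them to a frame $F_x=(\mathbf f_1\,\mathbf f_2\,\mathbf f_3)$. Equation (25) then gives

$$\mathbf m_{l'}=\zeta_{l'}\mathbf f_3+O(d),\quad|\zeta_{l'}|^2=O(d)\quad(l'\ne l),\qquad\mathbf m_l=\tfrac12(\mathbf f_1-i\mathbf f_2)+O(d).$$

In particular, neighbouring good sites have the same type. The strain relative to $Q_l$ obeys

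$$\mathbf a,\,u=O(d),\qquad z=\sum_{l'\ne l}2\operatorname{Re}\zeta_{l'}+O(d),\qquad\zeta_{l'}(x+\hat\alpha)=e^{iQ_{l'\alpha}}\zeta_{l'}(x)+O(d),\tag{26}$$

where $d$ is evaluated at the sites involved.

Let $1_l$ project on the good sites of type $l$, and let $p_l$ be their density. Let $\xi^l$ equal the strain on these sites and on the bonds between them, and zero elsewhere. Then $|\xi^l|\le C\sqrt\delta$. By Chebyshev's inequality, the sites within a fixed distance of a bad site have density at most $CD/\delta^2$. From here on constants may depend on $\delta$. Equation (26) implies

$$\langle|\mathbf a^l|^2+|u^l|^2\rangle\le CD,\qquad\int G_l(q)^2\,d\sigma_{z^l}(q)\le CD,\tag{27}$$

where

$$G_l(q)=\prod_{l'\ne l,\;\pm}\ \sum_\alpha\big|e^{iq_\alpha}-e^{\pm iQ_{l'\alpha}}\big|^2 .$$

The only part of the strain not controlled by $D$ is thus $z$ near the wave vectors $\pm Q_{l'}$ with $l'\ne l$.

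### B. Removal of domain walls and vortices

Put $H_l=1_lH(\mathbf S)1_l$ and $H_l'=1_lH[\xi^l]1_l$, and let $H_0$ refer to $Q_l$. Changes confined to the neighbourhood of bad sites have trace norm $O(D)$. Hence

$$\Omega(H(\mathbf S))\ge\sum_l\Omega(H_l)-CD,\qquad\Omega(H[\xi^l])\le\Omega(H_l')+(1-p_l)\,\omega_*+CD.\tag{28}$$

For the second inequality we used $(1-1_l)P_0(1-1_l)$ as a trial state on the complement of the domain.

The operators $H_l$ and $H_l'$ need not be unitarily equivalent. A cluster of bad sites may contain a $\mathbb Z_2$ vortex [16], around which the SU(2) lift of the frames changes sign. The fermions then see a flux $\pi$. Treating its branch cut as a perturbation would cost an energy proportional to the length of the cut. We remove all these fluxes at once by showing that

$$\Omega(H_l)\ge\Omega(H_l')-CD.\tag{29}$$

The argument is a variant of the usual localization by a partition of unity, with the components of a quaternion as the partition.

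Enlarge the ensemble by an independent uniform phase $\varphi$ (mod $4\pi$), and set $\varphi_x=\varphi+Q_l\cdot x$. The rotation $F_x\mathrm{Rot}(-\varphi_x\mathbf e_3)$ changes by $O(d)$ along a bond. Represent it by a unit quaternion $w_x\in\mathbb R^4$, with SU(2) matrix $U(w_x)$. Then $U_x=U(w_x)e^{-i\varphi_x\sigma_3/2}$ is a lift of $F_x$. The map

$$Y=\bigoplus_xU_x^\dagger\otimes w_x$$

is an isometry from the fermion space on the domain into four copies of it. It does not depend on the signs chosen for the $w_x$, so it is covariant.

Away from bad sites the signs can be aligned locally. Then $U_x^\dagger U_y=W_{xy}$, and

$$\big(Y^\dagger(H'_l\otimes1)Y\big)(x,y)=(w_x\cdot w_y)\,H_l(x,y),\qquad w_x\cdot w_y=1-O(d^2).$$

So $Y^\dagger(H'_l\otimes1)Y$ differs from $H_l$ by $O(D)$ in trace norm. Let $\gamma$ be its Fermi projector, and let $P'$ be that of $H_l'$. The projector $N=1-YY^\dagger$ acts on the copy index as $N_x=1-w_xw_x^T$. We take as a trial state for $H_l'\otimes1$

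$$\tilde\gamma=Y\gamma Y^\dagger+N(P'\otimes1)N,\qquad0\le\tilde\gamma\le1 .$$

Away from bad sites, $\operatorname{tr}N_xN_y=2+(w_x\cdot w_y)^2=3-O(d^2)$ within the range of $H_l'$. The variational principle gives

$$4\,\Omega(H_l')\le\tau\big((H_l'\otimes1)\tilde\gamma\big)\le\Omega(H_l)+3\,\Omega(H_l')+CD,$$

which is Eq. (29).

The $\lambda$ term in Eq. (24) has finite range, so it splits over the domains with an error $O(D)$. Let $\tilde{\mathcal E}[\xi]$ be $\mathcal E[\xi]$ with $J$ replaced by $-\lambda$. Since $\lambda(Q_l)=\omega_*$, the terms proportional to $1-p_l$ cancel, and Eqs. (28) and (29) yield

$$\tilde{\mathcal E}(\mathbf S)\ge\sum_l\tilde{\mathcal E}[\xi^l]-CD.\tag{30}$$

### C. Contribution of the soft modes

Each $\xi^l$ is uniformly small, so Eq. (16) applies to $\tilde{\mathcal E}[\xi^l]$. Its constant and linear terms vanish by the choice of $\lambda$. If $M=1$, then $G_l=1$, and Eq. (27) already gives $\tilde{\mathcal E}[\xi^l]\ge-CD$.

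Let $M>1$ and $\Delta>0$. By Eq. (18), the $zz$ kernel at $q=\pm Q_{l'}$ equals $\frac12[\Pi(Q_{l'})-\Pi(Q_l)]$, with $\Pi$ computed in the spiral $Q_l$. By symmetry and continuity in $Q$, this is at least $\Delta/4$ for large $J_H$. The points $\pm Q_{l'}$ are the only zeros of $G_l$. Continuity in $q$ therefore bounds the kernel below by $\Delta/8-CG_l(q)^2$ on the whole zone.

The remaining elements of $\mathcal K$ are bounded. Their contribution is at least $-(\Delta/32)\langle z^2\rangle-C\langle|\mathbf a|^2+u^2\rangle$. We fix $\delta$ so that the $o(1)$ in Eq. (16) is below $\Delta/32$. Equation (27) then gives $\tilde{\mathcal E}[\xi^l]\ge-CD$.

With Eqs. (24) and (30), this shows that $\mathcal E(\mathbf S)-e_*\ge(cJ_H-C)D$. If $D=0$, then $d_x=0$ everywhere, the strain vanishes, and the configuration is a spiral.

If instead $\Delta<0$, then for large $J_H$ some $l$ has

$$\mathcal J(Q_l)-\mathcal J(Q_1)=\tfrac12[\Pi(Q_l)-\Pi(Q_1)]<0,$$

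because $J(Q_l)=J(Q_1)$. A small wave of $z$ at $Q_l$ then lowers the energy below $e_*$. We have proved the following.

**Theorem 2.** *Assume (H) and $\Delta\neq0$. There are $J_*<\infty$ and $c>0$ such that the following holds for $J_H\ge J_*$.*

*(i) If $\Delta>0$, every ensemble satisfies*

$$\mathcal E(\mathbf S)-e_*\ge cJ_H\int\operatorname{dist}(q,\{\pm Q_l\})^2\,d\sigma_{\mathbf S}(q).\tag{31}$$

*The ground states are exactly the mixtures of planar spirals with wave vectors $\pm Q_l$, in arbitrary orientation.*

*(ii) If $\Delta<0$, no planar spiral is a ground state.*

## VI. Discussion of the continuum theory

In the notation of Ref. [1], the quadratic term of Eq. (21) is $\sum_ap_a^{\alpha\beta}\partial_\alpha\mathbf n_a\cdot\partial_\beta\mathbf n_a$, with

$$p_1=p_2=\tfrac14\,\partial^2e,\qquad p_3=\tfrac14\,(\partial^2\mathcal J-\partial^2e).$$

Without fermions, $p_3=0$ and $p_1$ reduces to the Heisenberg value given there. The condition that the linear term vanish is $\partial e=0$. Analogous stiffness formulas are known for the Hubbard model [3,4]. What Theorem 1 adds is the proof that they govern finite rotations at zero temperature.

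The θ terms of Ref. [1] are absent. The mirror and a rotation combine to give $\mathcal E(\mathbf S)=\mathcal E(-\mathbf S)$. This operation reverses $\mathbf n_1$, $\mathbf n_2$ and the uniform magnetization $\mathbf L$, and it leaves $\mathbf n_3$ fixed. It therefore forbids the static coupling $\mathbf L\cdot\partial_\alpha\mathbf n_3$. The coefficient of that coupling, called $\chi_4$ in Ref. [1], is a factor of both θ coefficients. Moreover, Eq. (20) also holds when one derivative is with respect to time. The Pontryagin index of $\mathbf n_3$ thus vanishes for every smooth periodic SO(3) field.

In case (ii) of Theorem 2, the best spiral satisfies the pitch condition. Its stiffnesses $\rho_\parallel=J_H\partial^2j+O(1)$ and $\rho_\perp=\frac12J_H\partial^2j+O(1)$ are positive. The σ model thus misses the instability. We now show that both cases occur.

**A metal with spiral ground states.** Take the $J_1$–$J_3$ exchange

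$$j(q)=\sum_\alpha(\cos q_\alpha+j_3\cos2q_\alpha),\qquad j_3>\tfrac14 .$$

Its minima are $\pm(Q_0,Q_0)$ and $\pm(Q_0,-Q_0)$, with $\cos Q_0=-1/(4j_3)$. Since $\pi/2<Q_0<\pi$, the conditions on $j$ in (H) hold. For the fermions take the Kondo lattice with nearest-neighbour hopping $-t<0$. With $\mathsf c=\cos(Q_0/2)$ and $\mathsf s=\sin(Q_0/2)$, the spiral $Q_1^0=(Q_0,Q_0)$ has

$$H_0(k)+\mu=-4t\mathsf c+a_k+b_k\sigma_3+g\sigma_1,$$

$$a_k=2t\mathsf c\,(2-\cos k_1-\cos k_2),\qquad b_k=\pm2t\mathsf s\,(\sin k_1+\sin k_2).$$

The sign of $b_k$ is immaterial. One has $b_k^2\le8t\mathsf s^2a_k/\mathsf c$. For $g>4t\mathsf s^2/\mathsf c$, the lower band therefore has a unique nondegenerate minimum $E_{\min}$, at $k=0$. At small density $n$ the Fermi surface is a single strictly convex curve, and (F) holds.

The vertex $g\sigma_3$ maps the state at the band minimum to the state $|+\rangle$ with $\sigma_1=+1$. For fixed $q\ne0$, Eq. (17) gives

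$$\lim_{n\to0}\frac{\Pi(q)}{n}=-2g^2\,\langle+|(H_0(q)-E_{\min})^{-1}|+\rangle=-\frac{2g^2a_q}{a_q^2+2ga_q-b_q^2}.$$

At both $Q^0_1$ and $Q^0_2$ we have $a_q=\bar a:=8t\mathsf c\mathsf s^2$. At the first $|b_q|=\bar a$, and at the second $b_q=0$. Hence

$$\lim_{n\to0}\frac\Delta n=\frac{g\bar a}{\bar a+2g}>0 .$$

For each small $n$ and sufficiently large $J_H$, the ground states are exactly the spirals. To leading order in $n$ and $1/J_H$, Eq. (23) shifts the pitch by $-nt\,\mathsf s\,|\cos Q_0|/(J_H\sin^2Q_0)$. The pitch varies continuously with doping and takes incommensurate values.

**A metal without them.** Add one orbital of energy $\mu$ on each diagonal bond, with no hopping, and couple it to $g'(\mathbf S_x+\mathbf S_{x+r})\cdot\boldsymbol\sigma$, where $g'>0$. These orbitals are gapped in the spiral, so (F) is unaffected. Each contributes the energy $-g'(2+2\,\mathbf S_x\cdot\mathbf S_{x+r})^{1/2}$. Under an out-of-plane wave at $q$, $\langle\mathbf S_0\cdot\mathbf S_r\rangle$ changes at second order by $\langle z^2\rangle(\cos q\cdot r-\cos Q_1^0\cdot r)$. The added orbitals therefore change $\Delta$ by

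$$-g'\,(1-\cos2Q_0)\big(|\cos Q_0|^{-1}-1\big)<0 .$$

For large enough $g'$, case (ii) applies.

**Quantum spins.** The inequality (31) also constrains quantum spins of length $S$. Replace $\mathbf S_x$ by $\hat{\mathbf S}_x/(S+1)$ in the Hamiltonian, and take $J_r=0$ for $r=0$. Following Lieb [17], we use the coherent-state identity

$$\frac{\hat{\mathbf S}}{S+1}=(2S+1)\int\frac{d\mathbf n}{4\pi}\;\mathbf n\,|\mathbf n\rangle\langle\mathbf n| .$$

Measuring all spins in coherent states assigns an ensemble to each translation-invariant state. It also defines a one-particle density matrix $0\le\gamma\le1$, conditioned on the outcome. The energy of the state is then $\sum_rJ_r\langle\mathbf S_0\cdot\mathbf S_r\rangle+\tau(H(\mathbf S)\gamma)\ge\mathcal E(\mathbf S)$.

A spiral of coherent states has energy $e_*+O(J_H/S)$. In case (i), every translation-invariant quantum ground state therefore has $D\le C/S$. For $r\ne0$ its correlations are

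$$\frac{\langle\hat{\mathbf S}_0\cdot\hat{\mathbf S}_r\rangle}{(S+1)^2}=\sum_l\pi_l\cos Q_l\cdot r+O\big(|r|/\sqrt S\big),$$

with weights $\pi_l\ge0$ that sum to 1.

## VII. Conclusion

We have proved the static gradient expansion of the spin-fermion model around a spiral, at zero temperature and in the presence of a Fermi surface. It yields the O(3)⊗O(2) nonlinear σ model, and time reversal excludes the θ terms. For strong frustrated exchange, the sign of $\Delta$ decides whether the spiral is the ground state. When it is, Eq. (31) bounds the energy of every other ensemble from below.

The threshold $J_*$ has not been evaluated, and the case $\Delta=0$ is not decided. A spiral produced by doping alone, with nearest-neighbour exchange as in Ref. [1], is covered by Theorem 1 but not by Theorem 2. Its global stability remains open, as does a version of Eq. (15) for time-dependent fields.

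## Appendix: Phase-space estimates

Equation (5) follows from $|\partial E|\ge c$ near the Fermi surface.

For Eq. (6), let $k(s)$ be the arc-length parametrization of a component of the curve $E(k)=\nu$. Write $q=|q|\hat q$ with $q\in[-\pi,\pi]^2$, and consider

$$g(s)=|q|^{-1}\det\big(H_0(k(s)+q)-\nu\big).$$

This function is analytic in $s$, $|q|$, $\hat q$, $\nu$ and $Q$. That includes $|q|=0$, where it is a nonzero factor times $\hat q\cdot\partial E(k(s))$.

At $\nu=0$, $g$ does not vanish identically in $s$. For $q\ne0$ this is condition (F). For $|q|=0$, identical vanishing would make the component a straight line, which is nested with itself.

By compactness there is an $N\geq1$ such that, at every point, some $s$-derivative of $g$ of order at most $N$ is bounded away from zero. This remains true for small $\nu$ and nearby $Q$, and we decrease $\eta_0$ accordingly. We now use the sublevel estimate [18]: if $|g^{(n)}|\ge c$ on an interval, with $n\ge1$, then the set where $|g|\le t$ has length at most $C_n(t/c)^{1/n}$. It gives

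$$|\{s:|g(s)|\le t\}|\le Ct^\kappa,\qquad\kappa=1/N .$$

Suppose $|E(k)-\nu|\le t$ and $|E(k+q)-\nu|\le t$. Then $k$ lies within $Ct$ of some $k(s)$ with $|g(s)|\le Ct/|q|$. The set of such $k$ has area at most $Ct\,(t/|q|)^\kappa$. Summing over dyadic $t\le\eta$ gives Eq. (6).

In Eq. (7), the terms with one energy farther than $\eta_0$ from $\nu$ are bounded. In the remaining terms the two energies are $E(k)$ and $E(k+q)$. They lie on opposite sides of $\nu$ and differ by at most $C|q|$. These terms vanish for $q=0$, and otherwise they are bounded by $I(q,\min(\eta_0,C|q|))\le C$.
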